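\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Stab}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\TMF}{\operatorname{TMF}}

\numberwithin{equation}{subsection}

\title{On the detection of the divided $\beta$-family by $Q(3)$ at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Behrens and Ormsby that $Q(3)$ detects precisely the $2$-primary divided $\beta$-family. The argument rests on the observation that the Morava stabilizer group multiplies the discriminant by squares. It uses no Bockstein spectral sequence, and it yields Shimomura's description of the family along the way. We also recover the extra $v_1$-divisibility of the corresponding family for $Q(5)$.
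\end{abstract}

\maketitle

\tableofcontents

In \cite{Behrens}, Behrens assembled $\TMF$ and $\TMF_0(\ell)$ into a spectrum $Q(\ell)$, which approximates the $K(2)$-local sphere by means of isogenies of degree $\ell$. For $p \ge 5$ and suitable $\ell$, he showed in \cite{Behrensbeta} that $Q(\ell)$ detects exactly the divided $\beta$-family of Miller, Ravenel, and Wilson \cite{MRW}. His proof depends on the density of a group of isogenies in the Morava stabilizer group \cite{BehrensLawson}.

At the prime $2$ this density fails for every $\ell$. Nevertheless, Mahowald and Rezk \cite{MahowaldRezk} found that $Q(3)$ gives the right answer modulo $2$, and Behrens and Ormsby \cite[\S 4.2]{BO} proved that
$$ \Ext^0(M_0^2 BP_*) \rightarrow H^0(M_0^2 C^*_{tot}(Q(3))) $$
is an isomorphism. Their proof computes the target and matches it with Shimomura's computation \cite{Shimomura} of the source. It starts from Bauer's calculation \cite{Bauer} modulo $(2,v_1)$, runs the $v_1$-Bockstein spectral sequence, and then establishes three divisibility and three non-divisibility statements by adding correction terms to cochains.

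The purpose of this paper is to prove the theorem more directly. We work with the elements $\Delta^n (-c_6/c_4)^{-j/2}/2^k$, which are modular of level one and need no correction terms. The $3$-isogeny multiplies $\Delta$ by the square of an explicit linear polynomial. The stabilizer group also multiplies $\Delta$ by squares, because $\Delta$ is determined up to squares by the $2$-torsion of the formal group. A single binomial estimate therefore shows both that such an element is invariant in a certain range, and that the $3$-isogeny moves it outside that range. The obstructions coming from different powers of $\Delta$ have different pole orders, so they cannot cancel. Neither \cite{Shimomura} nor \cite{Bauer} is used.

Several ingredients have a history. The use of $\Delta$ as a representative of $v_2^4$, with differentials computed by repeated squaring, is taken from \cite{BO}. The passage to the stabilizer group is as in \cite{Behrensbeta}. The invariance of $v_1^2-4v_2/v_1$ modulo $8$ goes back to \cite{MRW}. Shimomura uses the powers of this element as denominators, and von Bodecker \cite{Bodecker} expands them in forms of level three as in (\ref{eq:epsj}) below. The behavior of $\Delta$ up to powers under isogenies was studied by Coates and by T.~and V.~Dokchitser (see \cite{Dok}), and was related to torsion points by Fukuda and Yoshikawa \cite{FY}. Explicit formulas for the action of the stabilizer group are developed in \cite{BeaudryMoore} at the prime $2$, and are used in \cite{PV} to rederive $H^*M_1^1$ at large primes. Here the statement about squares takes the place of such formulas.

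The paper is arranged as follows. In Section~\ref{sec:LT} we place both groups inside one module over the Lubin-Tate ring, and prove two lemmas about the stabilizer group. In Section~\ref{sec:beta} we state and prove the main result, Theorem~\ref{thm:Q3}. Finally, in Section~\ref{sec:Q5} we treat $Q(5)$.

We take for granted the basic theory of elliptic curves and their deformations, and Morava's change of rings theorem. Everything is localized at $2$. We write $\nu$ for the $2$-adic valuation, with $\nu(0) = \infty$, and \emph{weight} $t$ means internal degree $2t$.

\section{Modular forms and the Lubin-Tate ring}\label{sec:LT}

\subsection{Recollections about $Q(3)$}

Let $(A,\Gamma)$ be the Weierstrass Hopf algebroid, with $\Delta$ inverted, and let $B^1(\ell)$ be the ring of meromorphic modular forms for $\Gamma_1(\ell)$. Forgetting the point of order $\ell$, and dividing by it, give maps $f^*, q^*: A \rightarrow B^1(\ell)$. For an $A$-algebra $R$ we have $M_0^2 R = R/(2^\infty, a_1^\infty)$, since $v_1 = a_1$ and $v_2$ is already a unit modulo $(2,a_1)$. Let
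$$ L \subset M_0^2 A $$
be the group of primitives. By the definition of the total complex \cite[\S 3.2]{BO}, the weight $t$ part of $H^0(M_0^2 C^*_{tot}(Q(\ell)))$ is
\begin{equation}\label{eq:H0}
\{ x \in L_t \: : \: q^*x = f^*x, \ (\ell^t-1)x = 0 \}.
\end{equation}
We set $k(t) := \nu(3^t-1)$. This is $1$ for $t$ odd and $\nu(t)+2$ for $t$ even.

The ring $B^1(3) = \ZZ_{(2)}[a_1,a_3,\Delta^{-1}]$ carries the curve
$$ C: \ y^2 + a_1xy + a_3y = x^3. $$
V\'elu's formulas give $q^*a_1 = a_1$ and (see \cite{MahowaldRezk})
\begin{align*}
f^*c_4 & = a_1^4 - 24a_1a_3, & q^*c_4 & = a_1^4+216a_1a_3, \\
f^*c_6 & = -a_1^6+36a_1^3a_3-216a_3^2, & q^*c_6 & = -a_1^6+540a_1^3a_3+5832a_3^2, \\
f^*\Delta & = a_3^3(a_1^3-27a_3), & q^*\Delta & = a_3(a_1^3-27a_3)^3.
\end{align*}
The moduli of $\Gamma_1(3)$-structures is faithfully flat over the moduli of elliptic curves, so $f^*$ embeds $L$ in $N := M_0^2B^1(3)$. We suppress $f^*$ from the notation until Section~\ref{sec:Q5}.

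Define $h := a_1^3/a_3$ and $\eps := -c_6/c_4$. The form $\eps$ has weight $2$, and is a primitive unit of $(A/2^k)[a_1^{-1}]$ for each $k$. The formulas above give
\begin{align}
q^*\Delta & = (27-h)^2\Delta, \label{eq:qDelta} \\
\eps & \equiv a_1^2(1+4h^{-1}+8h^{-2}) \mod 16, \label{eq:eps} \\
q^*\eps & \equiv \eps + 8a_3/a_1 \mod 16. \label{eq:qeps}
\end{align}
Let $\eps_j := \eps^{-j/2}$ for $j$ even, and $\eps_j := a_1^{-j}$ for $j$ odd. In the odd case we use $\eps_j$ only modulo $2$. If two units are congruent modulo $8$, their $m$th powers are congruent modulo $2^{\nu(m)+3}$. Hence (\ref{eq:eps}) and (\ref{eq:qeps}) imply
\begin{equation}\label{eq:epsj}
q^*\eps_j \equiv \eps_j \equiv a_1^{-j}(1+2jh^{-1}) \mod 2^{k(j)}.
\end{equation}

\subsection{The change of rings}

Let $C_0$ be the supersingular curve $y^2+y=x^3$ over $\FF_4$. The endomorphism ring $\mathcal{O}$ of its formal group is the maximal order of the quaternion division algebra over $\QQ_2$. Write $\Stab = \mathcal{O}^\times$ and $\GG = \Stab \rtimes \mathrm{Gal}(\FF_4/\FF_2)$. Let $\WW = W(\FF_4)$ and
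$$ E_* = \WW[[u_1]][u^{\pm 1}], \qquad a_1 = u_1u, \quad a_3 = u^3, $$
with $u$ of weight $1$. Thus $h = u_1^3$. Over this ring, $C$ is the universal deformation of $C_0$ and of its formal group \cite{LubinTate}, \cite[\S 2.9]{KM}. So $\GG$ acts on $E_*$, with the Galois group acting only on $\WW$. We have inclusions
$$ L \subset N \subset M := E_*/(2^\infty, a_1^\infty), $$
and $\GG$ acts continuously on the discrete module $M$.

Morava's theorem \cite{Morava}, \cite{Devinatz} states that $\Ext^0(K) \cong (E_* \otimes_{BP_*} K)^{\GG}$ for a $BP_*BP$-comodule $K$ on which $v_2$ is invertible and each element is killed by a power of $(2,v_1)$. (It is often stated for the Honda formal group. The two forms are equivalent by Galois descent from $\overline{\FF}_2$.) In particular, the composite
\begin{equation}\label{eq:Morava}
\Ext^0(M_0^2BP_*) \rightarrow H^0(M_0^2C^*_{tot}(Q(3))) \subset L \subset M
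\end{equation}
is an isomorphism onto $M^{\GG}$.

The \emph{pole order} of $x \in M$ is the least $m \ge 0$ with $a_1^mx = 0$. A sum of nonzero elements with distinct pole orders is nonzero. An element of $N$ of weight $t$ is uniquely a finite sum
$$ \sum_{3i > t} \lambda_i \frac{a_3^i}{a_1^{3i-t}}, \qquad \lambda_i \in \QQ/\ZZ_{(2)}, $$
and its \emph{leading term} is the nonzero term with the largest $i$.

\subsection{The action of the stabilizer group}

The logarithm of $C$ in the coordinate $z = -x/y$ has coefficients $a_1/2$ at $z^2$ and $(a_1^3+2a_3)/4$ at $z^4$. So the Hazewinkel generators $v_1$, $v_2$ map to $a_1$, $a_3$. By the formulas for $\eta_R(v_1)$ and $\eta_R(v_2)$ \cite[\S 4.3]{Ravenel}, each $g \in \Stab$ has an associated $t_1 = t_1(g) \in E_*$ of weight $1$ with
\begin{equation}\label{eq:action}
ga_1 = a_1+2t_1, \qquad ga_3 \equiv a_3 + a_1(t_1^2+a_1t_1) \mod 2.
\end{equation}
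It follows that $g$ fixes $\eps \equiv a_1^2+4a_3/a_1$ modulo $8$, and therefore
\begin{equation}\label{eq:geps}
g\eps_j \equiv \eps_j \mod 2^{k(j)}.
\end{equation}

Let $\zeta \in \FF_4$ be a primitive cube root of unity. We shall use two automorphisms of $C_0$:
$$ \rho(x,y) = (\zeta x, y), \qquad \iota(x,y) = (x+1,y+x+\zeta). $$
Automorphisms of $C_0$ lift to Weierstrass coordinate changes, so they fix $\Delta$ and all of $L$. The element $\rho$ multiplies $u_1$ by a primitive cube root of unity. Since $\iota(z) = z+z^2+\cdots$, the element $t_1(\iota)$ is a unit, and $\Pi := \iota-1$ is a uniformizer of $\mathcal{O}$. Let $T := \ZZ_2[\rho]^\times \subset \Stab$.

The first of our two lemmas is a standard filtration argument (compare \cite{BeaudryADR}).

\begin{lemma}\label{lem:gen}
The group $\Stab$ is topologically generated by $T$ and $\iota$.
\end{lemma}

\begin{proof}
Let $U_m = 1+\Pi^m\mathcal{O}$. Elements of $T$ represent all of $\Stab/U_1$ and all of $U_{2a}/U_{2a+1}$ for $a \ge 1$. Conjugation by $\Pi$ induces the Frobenius of $\mathcal{O}/\Pi$. So for $m$ odd, conjugation by $\rho$ permutes the three nontrivial elements of $U_m/U_{m+1}$ transitively, and it is enough to produce one of them. For $m = 1$ take $\iota$. For $m = 2a+1 \ge 3$ take the commutator of $\iota$ and $g = 1+2^a\rho$, noting that
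$$ \iota g - g\iota = 2^a(\Pi\rho-\rho\Pi) \equiv 2^a(\rho^2-\rho)\Pi \mod \Pi^{2a+2}. $$
The generated subgroup thus surjects onto every $\Stab/U_m$.
\end{proof}

The second says that (\ref{eq:qDelta}) has an analog for every element of $T$.

\begin{lemma}\label{lem:square}
For each $g \in T$ there is a $\phi \in \WW[[h]]$ with
$$ g\Delta = \phi^2\Delta, \qquad \phi(0)^2 \equiv 1 \mod 8. $$
\end{lemma}

\begin{proof}
Regard $C$ as the curve $y^2+u_1xy+y=x^3$ over $E_0$, with discriminant $\Delta/u^{12}$. Since $C_0$ is supersingular, $C[2]$ is the $2$-torsion of the formal group of $C$. The curves $C$ and $g^*C$ have isomorphic formal groups, so $C[2] \cong (g^*C)[2]$. Over the fraction field of $E_0$, the square class of the discriminant corresponds to the sign of the Galois action on the three points of order $2$. Hence $g\Delta/\Delta$ is a square in this field. As $E_0$ is integrally closed, $g\Delta/\Delta = \phi^2$ with $\phi \in E_0^\times$.

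Since $g$ commutes with $\rho$, we have $\rho\phi = \pm\phi$. The sign is $+$ because $\rho$ has order $3$, so $\phi \in \WW[[h]]$. Likewise $gu_1$ lies in the $\rho$-eigenspace $u_1\WW[[h]]$. So $g$ acts on $E_*/(u_1) = \WW[u^{\pm 1}]$, say by $u \mapsto \lambda u$. In this ring $\Delta = -27u^{12}$, whence $\phi(0)^2 = \lambda^{12}$. Finally $\lambda^3 \equiv 1$ mod $2$, so $\lambda^{12} \equiv 1$ mod $8$.
\end{proof}

\section{Detection of the $\beta$-family by $Q(3)$}\label{sec:beta}

\subsection{Statement of results}

We call the elements
$$ \frac{a_3^i}{2a_1} \quad (4 \nmid i), \qquad \frac{a_3^i}{2a_1^2} \quad (i \equiv 2 \bmod 4) $$
of $N$ \emph{exceptional}. There is one in each weight congruent to $2$, $4$, $5$ or $8$ modulo $12$, and there are no others. By (\ref{eq:action}) they are $\GG$-invariant, so by (\ref{eq:Morava}) they lie in $L$.

Consider also the elements $\Delta^n\eps_j/2^k$ of $L$, where $n \in \ZZ$, $j \ge 1$, and
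\begin{equation}\label{eq:range}
1 \le k \le k(j), \qquad \text{and either} \quad j \le 3\cdot 2^{\nu(n)+2-k} \quad \text{or} \quad (j,k) = (2,3).
\end{equation}
We call these elements, the exceptional elements, and their integer multiples \emph{admissible}. Note that (\ref{eq:range}) continues to hold if $k \ge 2$ is replaced by $k-1$. It also forces $k \le \nu(n)+2$, unless $(j,k) = (2,3)$ and $n$ is odd.

\begin{thm}\label{thm:Q3}
The map
$$ \Ext^0(M_0^2BP_*) \rightarrow H^0(M_0^2C^*_{tot}(Q(3))) $$
is an isomorphism, and both groups are spanned by the admissible elements.
\end{thm}

\begin{rmk}
In the notation of \cite{Shimomura} and \cite{BO}, the element $\Delta^n\eps_j/2^k$ is named $v_2^{4n}/2^kv_1^j$. The case $n = 0$ gives the elements $1/2^kv_1^j$. The case $(j,k) = (2,3)$ with $n$ odd gives the sporadic elements $v_2^{4n}/8v_1^2$. The exceptional elements account for the exponents of $v_2$ not divisible by $4$.
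\end{rmk}

\subsection{Overview of the technique}

In view of (\ref{eq:Morava}), it suffices to show that admissible elements are $\GG$-invariant, and that they span the group (\ref{eq:H0}) for $\ell = 3$.
\begin{description}
\item[Step 1] Estimate the pole order of $(\phi^{2n}-1)\Delta^n\eps_j/2^k$. With Lemma~\ref{lem:square}, this gives the invariance.
\item[Step 2] Decompose $L$ as a direct sum, using only the automorphism $\iota$.
\item[Step 3] Apply the estimate of Step 1 with $\phi = 27-h$, to show that inadmissible summands cannot cancel under $q^*-f^*$.
\end{description}

\subsection{The binomial estimate}

\begin{lemma}\label{lem:binom}
Let $x = \Delta^n\eps_j/2^k$ with $j \ge 1$ and $1 \le k \le k(j)$. Let $\phi \in \WW[[h]]$ satisfy $\phi(0)^2 \equiv 1$ mod $8$.
\begin{enumerate}
\item If (\ref{eq:range}) holds, then $(\phi^{2n}-1)x = 0$.
\item Suppose that $n \ne 0$ and $k \le \nu(n)+2$, and put $d = 2^{\nu(n)+2-k}$. If $j > 3d$ and $\phi = 27-h$, then $(\phi^{2n}-1)x$ has pole order exactly $j-3d$.
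\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n \ne 0$. Write $\phi = \phi(0)(1+h\theta)$, and note that $\phi(0)^{2n} \equiv 1$ mod $2^{\nu(n)+3}$. For $1 \le i \le 2^{\nu(2n)}$, the integer
$$ \binom{2n}{i} = \frac{2n}{i}\prod_{0<m<i}\frac{2n-m}{m} $$
has valuation $\nu(2n)-\nu(i)$. So for any $k$ with $1 \le k \le \nu(n)+2$, and $d = 2^{\nu(n)+2-k}$, we have
\begin{equation}\label{eq:binom}
\phi^{2n}-1 \equiv 2^{k-1}(h\theta)^d \mod (2^k, h^{d+1}).
\end{equation}
By (\ref{eq:epsj}), $x = x'+x''$ with
$$ x' = \frac{\Delta^n}{2^ka_1^j}, \qquad x'' = \frac{2j\Delta^na_3}{2^ka_1^{j+3}}. $$
Here $2x'' = 0$, and $x'' = 0$ unless $k \ge 3$.

Suppose $k \le \nu(n)+2$. By (\ref{eq:binom}), the pole order of $(\phi^{2n}-1)x'$ is at most $\max(j-3d,0)$, with equality if $\theta$ is a unit, as it is for $\phi = 27-h$. The case $k=1$ of (\ref{eq:binom}) shows that $\phi^{2n}-1$ is divisible by $h^{2^{\nu(n)+1}}$ modulo $2$. If $k \ge 3$ then $2^{\nu(n)+1} \ge 4d$. So $(\phi^{2n}-1)x''$ is either zero or of pole order at most $j+3-12d < j-3d$. This proves (2), and all of (1) except for $(j,k) = (2,3)$ with $n$ odd.

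In that case $\phi^{2n}-1$ lies in the ideal $(8,h)$, which kills $x'$, and in the ideal $(2,h^2)$, which kills $x''$.
\end{proof}

\begin{prop}\label{prop:inv}
Admissible elements are $\GG$-invariant.
\end{prop}

\begin{proof}
We have seen this for the exceptional elements. Let $x = \Delta^n\eps_j/2^k$ satisfy (\ref{eq:range}). It lies in $L \subset N$, so it is fixed by $\iota$ and by the Galois group. For $g \in T$, Lemma~\ref{lem:square} and (\ref{eq:geps}) give $gx = \phi^{2n}x$, which equals $x$ by Lemma~\ref{lem:binom}. Now apply Lemma~\ref{lem:gen}.
\end{proof}

\subsection{Computation of $\pmb{L}$}

For $j$ even, let
$$ P_{n,j} := \{ \lambda\Delta^n\eps_j \: : \: \lambda \in \QQ/\ZZ_{(2)} \} \subset L_{12n-j}. $$
This group is divisible. For $j > 0$, its element of order $2$ is $\Delta^n/2a_1^j$. For $j = -2$, (\ref{eq:eps}) shows that its element of order $2$ is the exceptional element
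$$ \frac{\Delta^n\eps}{8} = \frac{a_3^{4n+1}}{2a_1}. $$

\begin{prop}\label{prop:L}
\mbox{}
\begin{enumerate}
\item The elements $\Delta^n/2a_1^j$ ($n \in \ZZ$, $j \ge 1$) and the exceptional elements form an $\FF_2$-basis of the subgroup of $L$ killed by $2$.
\item For $t$ even, $L_t$ is the direct sum of the groups $P_{n,j}$ with $12n-j = t$ and $j > 0$ or $j = -2$, together with the $\ZZ/2$ generated by the exceptional element if $t \equiv 4, 8$ mod $12$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eq:action}) we have $\iota a_1 = a_1+2t_1$ and $\iota a_3 \equiv a_3+a_1w$ mod $2$, where $t_1$ and $w$ are units. Let $y \in N$ be homogeneous of order $2$, with leading term $a_3^i/2a_1^j$, and suppose $4 \nmid i$. Modulo $2$, the difference $\iota a_3^i - a_3^i$ is a unit times $a_1^e$, where $e = 2^{\nu(i)} \le 2$. The other terms of $y$ have pole order at most $j-3$. Therefore
\begin{equation}\label{eq:iota}
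(\iota-1)y \ \text{ has pole order } \ \max(j-e,0).
\end{equation}

\medskip\noindent
{\bf Proof of (1).} If $y \in L$ has order $2$ and leading term $a_3^i/2a_1^j$, then by (\ref{eq:iota}) either $4 \mid i$ or this term is exceptional. These are exactly the leading terms of the proposed basis, each occurring once. Induction on the pole order finishes the proof.

\medskip\noindent
{\bf Proof of (2).} By (1), the listed groups form a direct sum which contains all the elements of order $2$ in $L_t$. The sum of the $P_{n,j}$ is divisible, so it splits off from $L_t$. It only remains to show that, for $t \equiv 4, 8$ mod $12$, the exceptional element $a_3^i/2a_1^j$ is not of the form $2x$ with $x \in L_t$.

Suppose that it is, and write $x = x_0+y$ with $x_0 = a_3^i/4a_1^j$ and $2y = 0$. After subtracting basis elements of (1) from $x$, either $y = 0$, or the exponent of $a_3$ in the leading term of $y$ is greater than $i$ and not divisible by $4$. In the latter case $y$ has pole order at least $5$. So by (\ref{eq:iota}), $(\iota-1)y$ is zero or has pole order at least $3$.

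If $t \equiv 8$, then $j = 1$ and $\iota a_1^{-1} \equiv a_1^{-1}+2t_1a_1^{-2}$ mod $4$, so $(\iota-1)x_0$ has pole order $2$. If $t \equiv 4$, then $j = 2$ and $i \equiv 2$ mod $4$. In this case
$$ \iota a_1^2 \equiv a_1^2 \mod 4, \qquad \iota a_3^i \equiv a_3^i+2a_1a_3^{i-1}w \mod (4,a_1^2), $$
so $(\iota-1)x_0$ has pole order $1$. Either way $\iota x \ne x$, a contradiction.
\end{proof}

\subsection{Computation of $\pmb{H^{0}(M_0^2C^*_{tot}(Q(3)))}$}

\begin{proof}[Proof of Theorem~\ref{thm:Q3}]
Let $x \in L_t$ satisfy $q^*x = f^*x$ and $2^{k(t)}x = 0$. Decompose $x$ into summands by Proposition~\ref{prop:L}, using (1) if $t$ is odd and (2) if $t$ is even. Every summand is killed by $2^{k(t)}$. By Proposition~\ref{prop:inv} and (\ref{eq:Morava}), we need only show that every summand is admissible.

Suppose not. Multiplying $x$ by a power of $2$, we may assume that some summand is inadmissible, while twice any summand is admissible. The admissible summands come from $\Ext^0(M_0^2BP_*)$, so they are killed by $q^*-f^*$, and we may discard them. Up to odd multiples, the remaining summands are of two kinds.

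\medskip\noindent
{\bf Summands $\pmb{y = \Delta^n\eps_j/2^k}$ with $\pmb{j > 0}$.} Here $k \le k(t)$. We have $n \ne 0$, since otherwise $k(j) = k(t)$ and $y$ is admissible.

We claim that $k \le \nu(n)+2$. If not, then $k \ge 3$, and condition (\ref{eq:range}) for $2y$ forces $j$ to be even and at most $3$. So $j = 2$ and $k \le k(12n-2) = 3$. Then $(j,k) = (2,3)$ and $y$ is admissible, which proves the claim.

Thus $j \equiv -t$ mod $2^k$, and so $k \le k(t)$ implies $k \le k(j)$. Put $d = 2^{\nu(n)+2-k}$, a power of $2$ dividing $2n$. Since $y$ is inadmissible, $j > 3d$. By (\ref{eq:qDelta}) and (\ref{eq:epsj}),
$$ (q^*-f^*)y = ((27-h)^{2n}-1)y. $$
By Lemma~\ref{lem:binom}, this element is nonzero, with pole order
$$ j-3d = 3(4n-d)-t. $$

\medskip\noindent
{\bf The summand $\pmb{y = \Delta^n\eps/16}$, when $\pmb{t = 12n+2}$.} By (\ref{eq:eps}),
$$ y = \Delta^n\left(\frac{a_3}{4a_1}+\frac{a_3^2}{2a_1^4}\right). $$
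This is killed by the ideal $(8,2h,h^2)$, modulo which $(27-h)^2 \equiv 1$. So (\ref{eq:qDelta}) and (\ref{eq:qeps}) give $(q^*-f^*)y = \Delta^na_3/2a_1$. This element is nonzero, with pole order
$$ 1 = 3(4n+1)-t. $$

\medskip
These pole orders are all different. Indeed, if $d$ is a power of $2$ dividing $2n$, then $d$ is the largest power of $2$ dividing $4n-d$, so the integer $4n-d$ determines $d$ and $n$. Moreover $4n-d$ is never congruent to $1$ modulo $4$. Hence $(q^*-f^*)x \ne 0$, a contradiction.
\end{proof}

\section{The case of $Q(5)$}\label{sec:Q5}

\subsection{Computation of $\pmb{H^0(M_1^1C^*_{tot}(Q(5)))}$}

We identify $M_1^1$ with the elements of $M_0^2$ killed by $2$. The second detection result of \cite[\S 4]{BO} now follows from Proposition~\ref{prop:L}(1). The difference from $Q(3)$ is that the $5$-isogeny multiplies $\Delta$ by a fourth power.

\begin{thm}
The group $H^0(M_1^1C^*_{tot}(Q(5)))$ has a basis consisting of the exceptional elements and the elements $\Delta^n/2a_1^j$ with $1 \le j \le 2^{\nu(n)+3}$. The map to this group from $\Ext^0(M_1^1BP_*)$ is not surjective.
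\end{thm}

\begin{proof}
The ring $B^1(5) = \ZZ_{(2)}[X,Y,\Delta^{-1}]$ carries the Tate normal form
$$ y^2+(X+Y)xy+X^2Yy = x^3+XYx^2. $$
With $R = X^2-11XY-Y^2$, V\'elu's formulas \cite{Velu} give
$$ q^*a_1 = f^*a_1 = X+Y, \qquad f^*\Delta = X^5Y^5R, \qquad q^*\Delta = XYR^5. $$
Hence $q^*\Delta/f^*\Delta \equiv (1+a_1^2/XY)^4$ mod $2$.

The exceptional elements and the elements $1/2a_1^j$ come from the sphere, and $5^t-1$ is even. For $n \ne 0$, the element $(q^*-f^*)(\Delta^n/2a_1^j)$ vanishes if $j \le 2^{\nu(n)+3}$. Otherwise its pole order is
$$ j-2^{\nu(n)+3} = (12n-2^{\nu(n)+3})-t, $$
where $t = 12n-j$ is the weight. The integer $12n-2^{\nu(n)+3}$ has valuation $\nu(n)+2$, so it determines $n$. There is thus no cancellation in a given weight, and the first assertion follows from Proposition~\ref{prop:L}(1).

In particular $\Delta/2a_1^8$ lies in the group. By Lemma~\ref{lem:binom}(2) it is moved by the $3$-isogeny, so it does not come from the sphere.
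\end{proof}

\end{document}
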